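\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Contraction Principle for Nonlinear Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31C45, 31B15; Secondary 52A40, 26A48}
\keywords{Riesz capacity; Bessel capacity; contraction; Kneser--Poulsen inequality}

\begin{abstract}
Newtonian capacity does not increase under $1$-Lipschitz maps. For the
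$(\alpha,p)$-capacities of nonlinear potential theory, the corresponding
inequality is known for orthogonal projections and, for general maps, up to a
multiplicative constant. We prove that the constant is $1$ for every Riesz
capacity in dimension $N\le6$, and we determine the cases of equality for
compact sets. For $1<p\le2$, we also treat Bessel capacities when $N\le6$,
Riesz capacities when $N\le8$, and certain ranges of parameters in every
dimension. The remaining cases are left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the inequality
\begin{equation}\label{main}
C_{g,p}(T(E))\le C_{g,p}(E),\qquad E\subset\R^N .
\end{equation}
Here $T:E\to\R^N$ is a \emph{contraction}, meaning that
$|T(y)-T(z)|\le|y-z|$ on $E$, and for $1<p<\infty$ and a kernel $g\ge0$,
\[
C_{g,p}(E)=\inf\Big\{\int_{\R^N}f^p\,dx\;:\;f\ge0,\quad g*f\ge1\text{ on }E\Big\}.
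\]
The model case is the Riesz kernel $I_\alpha(x)=|x|^{\alpha-N}$,
$0<\alpha<N$, whose capacity is denoted by $\dot C_{\alpha,p}$. The capacity of
the Bessel kernel $G_\alpha$ is denoted by $C_{\alpha,p}$. Three lines of work
lead to \eqref{main}.

In classical potential theory, that is, for $p=2$, inequality \eqref{main} is
the contraction principle; see the book of N.S. Landkof \cite{landkof}. The
capacity is then the reciprocal of a minimal energy, and the energy is a double
integral of a decreasing function of the distance. The proof is therefore
immediate.

For $p\ne2$, we refer to N.G. Meyers \cite{meyers70} and to the monograph of
D.R. Adams and L.I. Hedberg \cite{ah}. These capacities describe the exceptional
sets of Sobolev functions. They also govern the equation $\Delta u=u^q$: its
removable singularities (P. Baras and M. Pierre \cite{bp}) and the domains
carrying a large solution (D.A. Labutin \cite{labutin}) are characterized in
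terms of $C_{2,q/(q-1)}$. The energy is no longer a sum of pair interactions,
and less is known about \eqref{main}. Meyers \cite{meyers72} proved it when $T$
is an orthogonal projection. For a general contraction one has
\[
C_{\alpha,p}(T(E))\le A\,C_{\alpha,p}(E),\qquad A=A(N,\alpha,p),
\]
see \cite[Section 5.2]{ah}, and the same bound for $\dot C_{\alpha,p}$ follows
from Wolff's inequality \cite{hw}. Such arguments replace the energy by a
comparable quantity, so they leave open whether one can take $A=1$. We know of
no answer to this question in the literature, even for Riesz capacities in
$\R^3$.

The difficulty is familiar in discrete geometry. The Kneser--Poulsen conjecture
states that the volume of a union of balls does not increase when the centers
are contracted. B. Csik\'os \cite{csikos} proved it when the contraction can be
carried out by a continuous motion. Such a motion always exists in $\R^{2N}$
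(see R. Alexander \cite{alexander}). K. Bezdek and R. Connelly \cite{bc} showed
that two extra dimensions can be removed by differentiating with respect to the
squared radii, which settles the planar case. When $N\ge3$ more derivatives are
needed, and their sign is not apparent. They have been controlled under
restrictions on the overlaps (I. Gorbovickis \cite{gorb}) or on the number of
balls (P. Wu and Q. Peng \cite{wp}; A. Arman, A. Bondarenko, A. Prymak and
D. Radchenko \cite{abpr}). The analogous question for $L^q$ norms of
convolutions was raised in \cite{aalmz} for log-concave kernels. G. Aishwarya
and D. Li \cite{al25,al26} answered it in all dimensions for the Gaussian, whose
product structure allows the extra variables to be integrated out.

Riesz kernels have no product structure. We follow the scheme of Bezdek and
Connelly, and the issue is again the sign of the higher derivatives. For
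$p\le2$ it can be determined pointwise. For $p>2$, terms of both signs appear.
Our main observation is that the lifted potential satisfies two elliptic
inequalities on a sphere of dimension $N+6$, and that an integration by parts
then reduces the problem to the positivity of a quadratic polynomial.

\medskip

\noindent The following conventions are in force throughout.
\begin{itemize}
\item The conjugate exponent of $p$ is $q=p/(p-1)$, and $\|\cdot\|_q$ is the
norm of $L^q(\R^N)$.
\item Kernels are mixtures of Gaussians:
\begin{equation}\tag{$G$}\label{G}
g(x)=k(|x|^2),\qquad k(s)=\int_{(0,\infty)}e^{-\xi s}\,d\nu(\xi)<\infty
\quad\text{for }s>0,
\end{equation}
where $\nu\neq0$ is a positive measure. Both $I_\alpha$ and $G_\alpha$ are of
this form, see \cite[Section 1.2]{ah}.
\item For the Riesz kernel we write $k(s)=s^{-\beta}$, with
$\beta=(N-\alpha)/2$, and we assume that
\begin{equation}\tag{$R$}\label{R}
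0<\alpha p<N,\qquad\text{that is,}\qquad 0<\beta<N/2<\beta q .
\end{equation}
Nothing is lost, since $\dot C_{\alpha,p}$ vanishes identically when
$\alpha p\ge N$.
\item By Kirszbraun's extension theorem, we may and do assume that contractions
are defined on all of $\R^N$. The image of a measure $\mu$ under $T$ is
$T_\#\mu$.
\end{itemize}

\section{Main results}

Our first theorem answers the question for all Riesz capacities up to
dimension six.

\begin{theorem}\label{tcap}{\rm (Contraction principle for Riesz capacities)}
Let $N\le6$, $1<p<\infty$ and $0<\alpha p<N$. Then, for every set
$E\subset\R^N$ and every contraction $T$,
\[
\dot C_{\alpha,p}(T(E))\le\dot C_{\alpha,p}(E).
\]
If $E$ is compact and has positive capacity, equality holds if and only if $T$
preserves distances on a compact set $E'\subset E$ such that
$\dot C_{\alpha,p}(E')=\dot C_{\alpha,p}(E)$.
\end{theorem}

Since $\dot C_{\alpha,p}$ is homogeneous of degree $N-\alpha p$, we obtain the
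best constant for Lipschitz maps. It is attained by dilations.

\begin{cor}
Let $N,\alpha,p$ be as in Theorem \ref{tcap}. If $\Phi:E\to\R^N$ has Lipschitz
constant $\Lambda>0$, then
$\dot C_{\alpha,p}(\Phi(E))\le\Lambda^{N-\alpha p}\,\dot C_{\alpha,p}(E)$.
\end{cor}

Theorem \ref{tcap} comes from a stronger fact: a contraction increases the
energy of every measure, extremal or not. Set
\[
\omega(y,z)=|y-z|^2-|T(y)-T(z)|^2\ge0 .
\]

\begin{theorem}\label{tpot}{\rm (Contractions increase the energy)}
Let $N\le6$, $0<\alpha<N$ and $N/(N-\alpha)<q<\infty$. There exists
$c=c(N,\alpha,q)>0$ such that
\[
\|I_\alpha*T_\#\mu\|_q^q\ge\|I_\alpha*\mu\|_q^q
+c\iint\omega(y,z)\,d\mu(y)\,d\mu(z)
\]
for every contraction $T$ and every probability measure $\mu$ on $\R^N$ whose
support has diameter at most $1$. The norms are allowed to be infinite.
\end{theorem}

We turn to other kernels and to higher dimensions.

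\begin{theorem}\label{tgen}{\rm (General kernels)}
Assume that $g$ satisfies \eqref{G}. Then \eqref{main} holds for every set $E$
and every contraction $T$ in each of the following cases:
\begin{enumerate}
\item[(i)] $N\le2$;
\item[(ii)] $1<p\le2$ and $N\le2\lfloor q\rfloor+2$;
\item[(iii)] $q$ is an integer.
\end{enumerate}
\end{theorem}

\begin{example}
Case (ii) contains all Bessel capacities with $1<p\le2$ and $N\le6$. In
dimensions $3$ and $4$, this includes the capacity $C_{2,q/(q-1)}$ attached to
$\Delta u=u^q$, for every $q\ge N/(N-2)$. In any given dimension, case (ii)
applies to all $p$ sufficiently close to $1$.
\end{example}

\begin{remark}
Case (i) is a direct adaptation of the argument of \cite{bc}. Case (iii) is
elementary: after expanding the $q$-th power, one is left with integrals of
products of Gaussians, which are decreasing functions of the mutual distances
of their centers. E.H. Lieb \cite{lieb} used this monotonicity of Gaussian
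integrals for one-electron molecules.
\end{remark}

\begin{theorem}\label{thigh}{\rm (Riesz capacities in higher dimensions)}
Let $1<p\le2$ and $0<\alpha p<N$. If $N\le8$, or if $\alpha\ge N-4$, then
$\dot C_{\alpha,p}(T(E))\le\dot C_{\alpha,p}(E)$ for every set $E$ and every
contraction $T$.
\end{theorem}

\begin{remark}
If $N\ge8$ and $\alpha\ge N-4$, then $\alpha p<N$ forces $p<2$, so all
admissible $p$ are covered. We do not settle \eqref{main} in full. For Riesz
capacities with $N\ge7$, and for Bessel capacities with $N\ge3$, we have neither
a proof nor a counterexample outside the ranges of Theorems \ref{tgen} and
\ref{thigh}.
\end{remark}

In Section 3 we express the change of energy as an integral over pairs of
points. Section 4 treats the cases where the integrand has a pointwise sign and
contains the proofs of Theorems \ref{tgen} and \ref{thigh}. Section 5 is devoted
to the inequality on the sphere, from which Theorems \ref{tpot} and \ref{tcap}
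are deduced in Section 6. The published results on which the proofs rely are
stated in Appendices A and B.

\section{A formula for the change of energy}

We first pass from sets to measures.

\begin{lemma}\label{ldual}
Let $g$ satisfy \eqref{G} and let $T$ be a contraction. Assume that
\begin{equation}\label{energy}
\|g*\mu\|_q\le\|g*T_\#\mu\|_q
\end{equation}
for every compactly supported probability measure $\mu$. Then \eqref{main} holds
for every $E\subset\R^N$.
\end{lemma}

\begin{proof}
Let $K$ be compact. The continuous surjection $T:K\to T(K)$ has a Borel right
inverse, so every probability measure on $T(K)$ is of the form $T_\#\mu$ with
$\mu$ a probability measure on $K$. By \eqref{energy} and Proposition A.1(a),
\eqref{main} holds for $K$.

Now let $O\supset E$ be open, and write $O$ as an increasing union of compact
sets $K_j$. By Proposition A.1(b),
\[
C_{g,p}(T(E))\le C_{g,p}(T(O))=\lim_{j\to\infty}C_{g,p}(T(K_j))\le C_{g,p}(O).
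\]
We conclude by Proposition A.1(c).
\end{proof}

From now on, $h$ is an auxiliary real variable and
\[
D=-\frac{\partial}{\partial h}.
\]
Suppose that $\varphi$ is smooth on $[h_0,\infty)$ and that, for some $\eta>0$,
$D^l\varphi(h)=O(h^{-l-\eta})$ as $h\to\infty$ for $0\le l\le j$. Then
\begin{equation}\label{descent}
\int_{\R^{2j}}(D^j\varphi)(h_0+|x''|^2)\,dx''=\pi^j\varphi(h_0).
\end{equation}
For $j=1$ this is an integration in polar coordinates, and the general case
follows by iteration. Identity \eqref{descent} is the device of \cite{bc}; it is
iterated in \cite{gorb,al26,abpr}.

Fix a contraction $T$, a compactly supported probability measure $\mu$ on
$\R^N$, and an integer $m\ge0$ such that
\begin{equation}\label{dimension}
L:=N+2m+2\ge2N .
\end{equation}
For $y\in\supp\mu$, $t\in[0,\pi/2]$, $x\in\R^L$ and $h>0$, put
\begin{gather*}
y_t=(y\cos t,\;T(y)\sin t,\;0)\in\R^N\times\R^N\times\R^{L-2N},\\
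s_y=|x-y_t|^2+h,\qquad V(x,h,t)=\int k(s_y)\,d\mu(y).
\end{gather*}
Note that
\begin{equation}\label{leap}
\partial_t|y_t-z_t|^2=-\omega(y,z)\sin2t .
\end{equation}
Finally, for $\varepsilon>0$, let $g_\varepsilon(x)=k(|x|^2+\varepsilon)$ on
$\R^N$, and
\begin{equation}\label{W}
W_\varepsilon(t,y,z)=\int_{\R^L}
D^m\big[V^{q-2}\,k'(s_y)\,k'(s_z)\big]\Big|_{h=\varepsilon}\,dx .
\end{equation}

\begin{proposition}\label{pvar}
Assume either that $g=I_\alpha$ and \eqref{R} holds, or that \eqref{G} holds
with $\nu$ compactly supported in $(0,\infty)$. Then $W_\varepsilon$ is bounded
on $[0,\pi/2]\times(\supp\mu)^2$, the norms below are finite, and
\begin{multline}\label{formula}
\|g_\varepsilon*T_\#\mu\|_q^q-\|g_\varepsilon*\mu\|_q^q\\
=\frac{q(q-1)}{2\pi^{m+1}}\int_0^{\pi/2}\sin2t
\iint\omega(y,z)\,W_\varepsilon(t,y,z)\,d\mu(y)\,d\mu(z)\,dt .
\end{multline}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} A pointwise identity. Let $\dot y_t=\partial_ty_t$ and
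\[
J=\int k'(s_y)\,\dot y_t\,d\mu(y).
\]
With gradient and divergence taken in $x$, we have
\begin{gather*}
\partial_tV=-2\int k'(s_y)\,(x-y_t)\cdot\dot y_t\,d\mu(y),\qquad
\partial_hV=\int k'(s_z)\,d\mu(z),\\
\nabla V=2\int k'(s_z)\,(x-z_t)\,d\mu(z),\qquad
\dv J=-\partial_h\partial_tV .
\end{gather*}
The last relation gives
\[
\partial_t\partial_h(V^q)+q\dv(V^{q-1}J)
=q(q-1)V^{q-2}\big(\partial_tV\,\partial_hV+J\cdot\nabla V\big).
\]
The first three give, after symmetrization in $y$ and $z$,
\begin{align*}
\partial_tV\,\partial_hV+J\cdot\nabla V
&=2\iint k'(s_y)k'(s_z)\,(y_t-z_t)\cdot\dot y_t\,d\mu(y)\,d\mu(z)\\
&=\frac12\iint k'(s_y)k'(s_z)\,\partial_t|y_t-z_t|^2\,d\mu(y)\,d\mu(z).
\end{align*}
We use \eqref{leap} and apply $-D^m$, to find
\begin{multline}\label{pointwise}
\partial_tD^{m+1}(V^q)=q\dv D^m(V^{q-1}J)\\
+\frac{q(q-1)}2\sin2t\iint\omega(y,z)\,
D^m\big[V^{q-2}k'(s_y)k'(s_z)\big]\,d\mu(y)\,d\mu(z).
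\end{multline}

\noindent{\bf Step 2.} Decay. Let $\rho=1+|x|^2+h$. We claim that for some
$\theta>N/2$, uniformly in $t$, $y,z\in\supp\mu$ and $h\ge\varepsilon$,
\begin{equation}\label{decay}
\begin{aligned}
|D^l(V^q)|+|\partial_tD^l(V^q)|&\le C\rho^{-\theta-l}\qquad(0\le l\le m+1),\\
|D^m(V^{q-1}J)|+\big|D^m[V^{q-2}k'(s_y)k'(s_z)]\big|&\le C\rho^{-\theta-m-1}.
\end{aligned}
\end{equation}
Indeed, $s_y$ is comparable to $\rho$ and $|\partial_ts_y|\le C\rho^{1/2}$. For
the Riesz kernel, $V$ is comparable to $\rho^{-\beta}$ and
$|k^{(l)}(s_y)|\le C\rho^{-l}V$, so \eqref{decay} holds with $\theta=\beta q$.
If $\nu$ has compact support in $(0,\infty)$, then $|k^{(l)}|\le C_lk$ and
$V\le Ce^{-c\rho}$. Since $|s_y-s_z|\le C\rho^{1/2}$, we also have
$k(s_y)\le e^{C\sqrt\rho}\,V$. The left-hand sides of \eqref{decay} are then
$O(e^{C\sqrt\rho}\,V^q)$, and any $\theta$ will do.

\noindent{\bf Step 3.} Integration. Since $2(\theta+m+1)>L$, we may integrate
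\eqref{pointwise} over $\R^L\times[0,\pi/2]$ at $h=\varepsilon$, and the
divergence term contributes nothing. At $t=0$, writing
$x=(x',x'')\in\R^N\times\R^{2m+2}$, we have $V=(g_{h+|x''|^2}*\mu)(x')$. Hence,
by \eqref{descent},
\[
\int_{\R^L}D^{m+1}(V^q)\big|_{h=\varepsilon,\,t=0}\,dx
=\pi^{m+1}\|g_\varepsilon*\mu\|_q^q .
\]
After a permutation of coordinates, the same holds at $t=\pi/2$ with $T_\#\mu$
in place of $\mu$. This proves \eqref{formula}.
\end{proof}

As $\varepsilon\downarrow0$, $g_\varepsilon$ increases to $g$. By monotone
convergence, \eqref{energy} therefore holds as soon as $W_\varepsilon\ge0$ for
all small $\varepsilon>0$.

\section{Pointwise positivity}

Call a positive smooth function $\varphi$ of $h>0$ \emph{$m$-monotone} if
$D^l\varphi\ge0$ for $0\le l\le m$. By Leibniz's rule, a product of $m$-monotone
functions is $m$-monotone. Under \eqref{G}, the functions $V$, $DV$ and
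$-k'(s_y)$ are $m$-monotone for every $m$. Thus
\begin{equation}\label{leibniz}
D^m\big[V^{q-2}k'(s_y)k'(s_z)\big]\ge V^{q-2}D^m\big[k'(s_y)k'(s_z)\big]\ge0
\end{equation}
whenever $V^{q-2}$ is $m$-monotone.

\begin{lemma}\label{lmono}
Assume \eqref{G} and let $\delta\ge0$. For fixed $x$ and $t$, the function
$V^\delta$ is $m$-monotone in each of the following cases:
\begin{enumerate}
\item[(a)] $\delta$ is an integer;
\item[(b)] $m\le\lfloor\delta\rfloor+2$;
\item[(c)] $k(s)=s^{-\beta}$ with $0<\beta\le7$, and $m\le3$;
\item[(d)] $k(s)=s^{-\beta}$ with $0<\beta\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) is clear. Since $D(V^\delta)=\delta V^\delta D\log V$, induction shows
that $V^\delta$ is $m$-monotone provided $D^l\log V\ge0$ for $1\le l\le m$. With
$v_l=D^lV/V>0$, we have
\[
D\log V=v_1,\qquad D^2\log V=v_2-v_1^2,\qquad D^3\log V=v_3-3v_1v_2+2v_1^3 .
\]

As a function of $h$, $V$ is the Laplace transform of a positive measure, so
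$v_2\ge v_1^2$ by the Cauchy--Schwarz inequality. Hence $V^\delta$ is
$2$-monotone for all $\delta\ge0$. Moreover, if $V^\delta$ is $m$-monotone, then
so is $D(V^{\delta+1})=(\delta+1)V^\delta DV$, and thus $V^{\delta+1}$ is
$(m+1)$-monotone. This proves (b).

In case (c), $D^lV=\beta(\beta+1)\cdots(\beta+l-1)\int s_y^{-\beta-l}\,d\mu(y)$,
and the Cauchy--Schwarz inequality gives
\[
v_1v_3\ge\frac{\beta+2}{\beta+1}\,v_2^2\ge\frac98\,v_2^2 .
\]
Therefore $v_3+2v_1^3\ge2v_1\sqrt{2v_1v_3}\ge3v_1v_2$, that is, $D^3\log V\ge0$.

In case (d), $V$ is of the form considered in Theorem B.1. This is obvious for
$\beta=2$, and for $\beta<2$ it follows from
$s^{-\beta}=c_\beta\int_0^\infty(s+w)^{-2}w^{1-\beta}\,dw$, where $c_\beta>0$.
So $D^l\log V\ge0$ for all $l\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{tgen}}
By Lemma \ref{ldual}, it suffices to prove \eqref{energy}. Restricting $\nu$ to
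$[1/j,j]$ and using monotone convergence as $j\to\infty$, we may assume that
$\nu$ has compact support in $(0,\infty)$. Take $m=\lceil N/2\rceil-1$, so that
\eqref{dimension} holds. In case (i), $m=0$ and the integrand in \eqref{W} is
positive. In case (ii), $q\ge2$ and $m\le\lfloor q\rfloor$, so Lemma
\ref{lmono}(b) applies with $\delta=q-2$. In case (iii), Lemma \ref{lmono}(a)
applies. By \eqref{leibniz}, $W_\varepsilon\ge0$ in all cases, and Proposition
\ref{pvar} gives \eqref{energy}.
\hfill\qed

\subsection{Proof of Theorem \ref{thigh}}
Take again $m=\lceil N/2\rceil-1$ and $\delta=q-2\ge0$. If $N\le8$, then $m\le3$
and $\beta<4$, so Lemma \ref{lmono}(c) applies. If $\alpha\ge N-4$, then
$\beta\le2$, so Lemma \ref{lmono}(d) applies. We conclude by \eqref{leibniz},
Proposition \ref{pvar} and Lemma \ref{ldual}.
\hfill\qed

\section{An inequality on the sphere}

When $q<2$, the factor $V^{q-2}$ increases with $h$ and the preceding argument
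breaks down. This section provides the substitute for \eqref{leibniz}.

Let $L=N+6$, which corresponds to $m=2$. Let $B$ be the open unit ball of
$\R^{L+1}$ and $S=\partial B$. Integrals over $S$ are taken with respect to
surface measure. For functions of $u\in\R^{L+1}$, define the operators
\[
\cE=u\cdot\nabla,\qquad \cP=(\cE+N+3)(\cE+N+5).
\]
Given $b>0$, let $\cU_b$ be the class of functions
\begin{equation}\label{class}
U(u)=\int(1-a\cdot u)^{-b}\,d\zeta(a),
\end{equation}
where $\zeta\ne0$ is a finite positive measure with compact support in $B$. Such
functions are smooth and positive in a neighborhood of $\overline B$.

\begin{proposition}\label{psphere}
Let $N\le6$ and $U\in\cU_{N/2}$. Then
\[
\int_S\cP(U^{-1})\ge2\int_SU^{-1}.
\]
\end{proposition}

\begin{proof}
Put $b=N/2\le3$, so that $L=2b+6$. Write $\ell=1-a\cdot u$ and
\[
U_1=b\int\ell^{-b-1}\,d\zeta,\qquad U_2=b(b+1)\int\ell^{-b-2}\,d\zeta,\qquad
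\kappa=\frac{U_1}{U}.
\]

\noindent{\bf Step 1.} Radial derivatives. Since $\cE\ell=\ell-1$, we have
$\cE U=U_1-bU$ and $\cE U_1=U_2-(b+1)U_1$. It follows that
\[
U\,\cE(U^{-1})=b-\kappa,\qquad
U\,\cE^2(U^{-1})=2(\kappa-b)^2-\frac{U_2}U+(2b+1)\kappa-b^2 .
\]
As $\cP=\cE^2+(4b+8)\cE+(2b+3)(2b+5)$, we obtain
\begin{equation}\label{PU}
U\,\cP(U^{-1})=2\kappa^2-(6b+7)\kappa+9b^2+24b+15-\frac{U_2}{U}.
\end{equation}

\noindent{\bf Step 2.} Two elliptic inequalities. Let $\nabla_S$ and $\Delta_S$
be the gradient and the Laplace--Beltrami operator of $S$. On $S$,
\[
\Delta_S\ell=L(1-\ell),\qquad
|\nabla_S\ell|^2=|a|^2-(1-\ell)^2\le\ell(2-\ell).
\]
Hence, for every $r>0$,
\[
\Delta_S(\ell^{-r})\le r(L-r-1)\,\ell^{-r}-r(L-2r-2)\,\ell^{-r-1}.
\]
Taking $r=b$ and $r=b+1$ and integrating with respect to $\zeta$, we find
\begin{align}
\Delta_SU&\le b(b+5)\,U-4U_1,\label{ell1}\\
\Delta_SU_1&\le(b+1)(b+4)\,U_1-2U_2.\label{ell2}
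\end{align}

\noindent{\bf Step 3.} Estimate of the last term in \eqref{PU}. By \eqref{ell1},
\[
-\Delta_S(U^{-2})=2U^{-3}\Delta_SU-6U^{-4}|\nabla_SU|^2
\le U^{-2}\big[2b(b+5)-8\kappa\big].
\]
We multiply \eqref{ell2} by $U^{-2}$ and integrate by parts. Since $U_1>0$,
\begin{equation}\label{ibp}
\begin{aligned}
2\int_S\frac{U_2}{U^2}
&\le(b+1)(b+4)\int_S\frac{U_1}{U^2}-\int_SU_1\,\Delta_S(U^{-2})\\
&\le\int_S\frac{(3b^2+15b+4)\kappa-8\kappa^2}{U}.
\end{aligned}
\end{equation}

\noindent{\bf Step 4.} Conclusion. Combining \eqref{PU} and \eqref{ibp}, we get
\[
\int_S\cP(U^{-1})\ge\frac32\int_S\frac{Q(\kappa)}{U},\qquad
Q(\kappa)=4\kappa^2-(b^2+9b+6)\kappa+6b^2+16b+10 .
\]
For $0<b\le3$, the discriminant of $Q$ satisfies
\[
b^2(b^2+18b-3)-148b-124\le60b^2-148b-124\le32b-124\le-28 .
\]
So $Q\ge28/16$ on $\R$, and $\frac32Q\ge\frac{21}8>2$.
\end{proof}

\begin{cor}\label{csphere}
Let $N\le6$, $0<\beta<N/2$, $0<\gamma<1$ and $U\in\cU_\beta$. Then
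\[
\int_S\cP(U^{-\gamma})\ge2\int_SU^{-\gamma}.
\]
\end{cor}

\begin{proof}
Let $b=N/2$. Euler's integral
\[
(1-r)^{-\beta}=\frac{\Gamma(b)}{\Gamma(\beta)\Gamma(b-\beta)}
\int_0^1(1-\tau r)^{-b}\,\tau^{\beta-1}(1-\tau)^{b-\beta-1}\,d\tau,\qquad|r|<1,
\]
shows that $\cU_\beta\subset\cU_b$. Adding a point mass at $a=0$ in
\eqref{class}, we see that $U+w\in\cU_b$ for all $w>0$. Now
\[
U^{-\gamma}=\frac{\sin\pi\gamma}{\pi}\int_0^\infty(U+w)^{-1}\,w^{-\gamma}\,dw,
\]
and the integral converges in $C^2(\overline B)$. It remains to apply
Proposition \ref{psphere} to $U+w$ and to integrate in $w$.
\end{proof}

The next lemma shows that, after integration, $\cP$ corresponds to $D^2$ under
stereographic projection. For $x\in\R^L$ and $h\ge0$, set
\begin{equation}\label{stereo}
\sigma=1+|x|^2+h,\qquad
u(x,h)=\Big(\frac{2x}{\sigma},\;\frac2\sigma-1\Big)\in\R^{L+1}.
\end{equation}
Then $|u|^2=1-4h/\sigma^2\le1$. The map $u(\cdot,0)$ is the inverse
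stereographic projection of $\R^L$ into $S$, and its Jacobian is $(2/\sigma)^L$.

\begin{lemma}\label{ltransfer}
There exists $c_N>0$ such that, for every $F$ smooth in a neighborhood of
$\overline B$,
\[
\int_{\R^L}D^2\big[\sigma^{-N-2}F(u(x,h))\big]\Big|_{h=0}\,dx=c_N\int_S\cP F .
\]
\end{lemma}

\begin{proof}
We have $Du=(u+e_{L+1})/\sigma$. So the integrand on the left is bounded by
$C\|F\|_{C^2(\overline B)}\,\sigma^{-N-4}$, which is integrable on $\R^{N+6}$.
Thus both sides are continuous for the norm of $C^2(\overline B)$, and it is
enough to consider polynomials. These are spanned by the functions
$F(u)=(a\cdot u)^j$ with $|a|=1$ and $j\ge0$. Both sides are invariant under
rotations of the first $L$ coordinates, so we may assume that $a$ lies in the
plane spanned by $e_1$ and $e_{L+1}$.

Write $x=(x',x'')\in\R^{N+2}\times\R^4$. Then $\sigma^{-N-2}F(u)$ depends only
on $x'$ and $h+|x''|^2$. By \eqref{descent} and stereographic projection in
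$\R^{N+2}$, the left-hand side equals
\[
\pi^2\int_{\R^{N+2}}\frac{\big(a\cdot u((x',0),0)\big)^j}{(1+|x'|^2)^{N+2}}\,dx'
=\pi^2\,2^{-N-2}\,|S^{N+2}|\,M_{N+2}(j),
\]
where $M_d(j)$ is the mean value of $u_1^j$ over the unit sphere
$S^d\subset\R^{d+1}$. On the other hand, $\cE F=jF$, so that
\[
\int_S\cP F=(j+N+3)(j+N+5)\,|S^{N+6}|\,M_{N+6}(j).
\]
We have $M_d(j)=0$ for odd $j$, while for even $j$,
\[
M_d(j)=\frac{1\cdot3\cdots(j-1)}{(d+1)(d+3)\cdots(d+j-1)},
\]
empty products being equal to $1$. In both cases
$(d+1+j)M_{d+2}(j)=(d+1)M_d(j)$. Using this for $d=N+4$ and $d=N+2$, we find
\[
\int_S\cP F=(N+3)(N+5)\,|S^{N+6}|\,M_{N+2}(j).
\]
The two integrals are therefore proportional, with a positive factor independent
of $j$ and $a$.
\end{proof}

\section{Riesz potentials in dimension at most six}

\subsection{Proof of Theorem \ref{tpot}}
We apply Proposition \ref{pvar} with $k(s)=s^{-\beta}$, $m=2$ and $L=N+6$.
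Condition \eqref{dimension} holds because $N\le6$. After translations, we may
assume that $0\in\supp\mu$ and $T(0)=0$. Then $|y_t|\le1$ and $|y_t-z_t|\le1$
for $y,z\in\supp\mu$. Below, $c$ denotes positive constants depending only on
$N$, $\alpha$ and $q$. It is enough to prove that
\begin{equation}\label{goal}
W_\varepsilon(t,y,z)\ge c\qquad
\text{for }0<\varepsilon\le1,\quad t\in[0,\pi/2],\quad y,z\in\supp\mu .
\end{equation}
Indeed, the theorem then follows from \eqref{formula} by monotone convergence as
$\varepsilon\downarrow0$. Fix $\varepsilon$ and $t$, and let
$\Omega=\{x\in\R^L:2\le|x|\le3\}$. For $x\in\Omega$ and $h=\varepsilon$,
\begin{equation}\label{annulus}
1\le s_y\le17,\qquad 17^{-\beta}\le V\le1 .
\end{equation}

\noindent{\bf Step 1.} The case $q\ge2$. By Lemma \ref{lmono}(b), $V^{q-2}$ is
$2$-monotone. So \eqref{leibniz} and \eqref{annulus} give
\[
W_\varepsilon(t,y,z)\ge\beta^2\int_\Omega V^{q-2}\,
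D^2\big[(s_ys_z)^{-\beta-1}\big]\Big|_{h=\varepsilon}\,dx\ge c .
\]

In the remaining steps $1<q<2$, and we set
\[
\gamma=2-q\in(0,1),\qquad\lambda=N+2+\beta\gamma .
\]

\noindent{\bf Step 2.} Let $x_0\in\R^L$, $r\ge0$ and $\sigma=|x-x_0|^2+r+h$.
Then, at $h=\varepsilon$,
\begin{equation}\label{single}
\int_{\R^L}D^2\big[V^{-\gamma}\sigma^{-\lambda}\big]\,dx
\ge c\,(r+\varepsilon)^2\int_{\R^L}V^{-\gamma}\sigma^{-\lambda-4}\,dx .
\end{equation}

We prove this for any $V=\int(|x-v|^2+h)^{-\beta}\,d\tilde\mu(v)$, where
$\tilde\mu$ is a compactly supported probability measure on $\R^L$, and any
$\varepsilon>0$. In this generality the statement is invariant under
translations. It is also invariant under the scaling that multiplies $x,x_0,v$
by a positive number and $h,r,\varepsilon$ by its square. So we may assume that
$x_0=0$ and $r+\varepsilon=1$.

Write $h=\varepsilon+h'$. Then $\sigma=1+|x|^2+h'$, as in \eqref{stereo}. For
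$v\in\R^L$, put
\[
n_v=1+|v|^2+\varepsilon,\qquad
a_v=\frac{(2v,\;1-|v|^2-\varepsilon)}{n_v}\in\R^{L+1}.
\]
A direct computation gives
\[
|a_v|^2=1-\frac{4\varepsilon}{n_v^2},\qquad
|x-v|^2+\varepsilon+h'=\frac{n_v}{2}\,\sigma\,\big(1-a_v\cdot u(x,h')\big).
\]
As $v$ ranges over $\supp\tilde\mu$, the point $a_v$ stays in a compact subset
of $B$. Hence $V=\sigma^{-\beta}U(u(x,h'))$ for some $U\in\cU_\beta$, and by the
choice of $\lambda$,
\[
V^{-\gamma}\sigma^{-\lambda}=\sigma^{-N-2}\,U^{-\gamma}(u(x,h')).
\]
By Lemma \ref{ltransfer} and Corollary \ref{csphere}, the left-hand side of
\eqref{single} is at least
\[
2c_N\int_SU^{-\gamma}
=2^{L+1}c_N\int_{\R^L}U^{-\gamma}(u(x,0))\,\sigma^{-N-6}\,dx
=2^{L+1}c_N\int_{\R^L}V^{-\gamma}\sigma^{-\lambda-4}\,dx .
\]

\noindent{\bf Step 3.} The product $k'(s_y)k'(s_z)$ is a positive mixture of the
weights $\sigma^{-\lambda}$ of Step 2.

Since $\lambda>N+2>2\beta+2$, we have the two beta integrals
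\begin{align*}
(s_ys_z)^{-\beta-1}&=c\int_0^1\big(\tau s_y+(1-\tau)s_z\big)^{-2\beta-2}\,
\tau^\beta(1-\tau)^\beta\,d\tau,\\
s^{-2\beta-2}&=c\int_0^\infty(s+w)^{-\lambda}\,w^{\lambda-2\beta-3}\,dw .
\end{align*}
Consequently,
\begin{equation}\label{mixture}
k'(s_y)k'(s_z)=\int_{(0,1)\times(0,\infty)}\sigma_{\tau,w}^{-\lambda}\,d\Pi(\tau,w),
\end{equation}
where $d\Pi=c\,\tau^\beta(1-\tau)^\beta w^{\lambda-2\beta-3}\,d\tau\,dw$ and
\begin{gather*}
\sigma_{\tau,w}=\tau s_y+(1-\tau)s_z+w=|x-x_0|^2+r+h,\\
x_0=\tau y_t+(1-\tau)z_t,\qquad r=\tau(1-\tau)|y_t-z_t|^2+w .
\end{gather*}

\noindent{\bf Step 4.} Proof of \eqref{goal} for $q<2$. The functions
$D^j(\sigma_{\tau,w}^{-\lambda})$ are positive and decreasing in $h$, so
\eqref{mixture} may be differentiated in $h$ under the integral sign. Arguing as
for \eqref{decay}, we get at $h=\varepsilon$, for $j=0,1,2$,
\[
|D^{2-j}(V^{-\gamma})|\int D^j(\sigma_{\tau,w}^{-\lambda})\,d\Pi
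\le C_\varepsilon\,(1+|x|^2)^{-\beta q-4}.
\]
By \eqref{R}, the right-hand side is integrable on $\R^{N+6}$. Fubini's theorem
and \eqref{single} now yield, at $h=\varepsilon$,
\begin{align*}
W_\varepsilon(t,y,z)
&=\int\!\!\int_{\R^L}D^2\big[V^{-\gamma}\sigma_{\tau,w}^{-\lambda}\big]\,dx\,d\Pi\\
&\ge c\int w^2\int_{\R^L}V^{-\gamma}\sigma_{\tau,w}^{-\lambda-4}\,dx\,d\Pi .
\end{align*}
For $x\in\Omega$ and $1\le w\le2$, \eqref{annulus} gives $V^{-\gamma}\ge1$ and
$\sigma_{\tau,w}\le19$. Restricting the last integral to this region, we obtain
\eqref{goal}.
\hfill\qed

\subsection{Proof of Theorem \ref{tcap}}
The condition $\alpha p<N$ is equivalent to $q>N/(N-\alpha)$. By Theorem
\ref{tpot} and a dilation, every compactly supported probability measure $\mu$
satisfies
\begin{equation}\label{strict}
\|I_\alpha*T_\#\mu\|_q^q\ge\|I_\alpha*\mu\|_q^q+c_\mu\iint\omega\,d\mu\,d\mu
\end{equation}
with some $c_\mu>0$. The inequality between the capacities follows from Lemma
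\ref{ldual}.

Now let $E$ be compact, with $\dot C_{\alpha,p}(T(E))=\dot C_{\alpha,p}(E)>0$.
Choose a probability measure $\mu$ on $E$ such that $T_\#\mu$ attains the
minimum in Proposition A.1(a) for $T(E)$. Then
\[
\dot C_{\alpha,p}(E)^{-1/p}\le\|I_\alpha*\mu\|_q\le\|I_\alpha*T_\#\mu\|_q
=\dot C_{\alpha,p}(E)^{-1/p}<\infty .
\]
Hence $E'=\supp\mu$ has the same capacity as $E$, and \eqref{strict} gives
$\iint\omega\,d\mu\,d\mu=0$. As $\omega$ is continuous and nonnegative, it
vanishes on $E'\times E'$, that is, $T$ preserves distances on $E'$.

Conversely, if $T$ preserves distances on a set $E'\subset E$ having the same
capacity as $E$, then $T$ agrees on $E'$ with an isometry of $\R^N$. Therefore
$\dot C_{\alpha,p}(T(E))\ge\dot C_{\alpha,p}(T(E'))=\dot C_{\alpha,p}(E)$.
\hfill\qed

\appendix

\section{Basic properties of capacities}

The following facts hold for every nonnegative lower semicontinuous radial
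kernel, and in particular under \eqref{G}. See \cite{meyers70} and
\cite[Sections 2.3 and 2.5]{ah}.

\medskip

\noindent{\bf Proposition A.1.} {\it Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $K\neq\emptyset$ is compact, then
\[
C_{g,p}(K)^{-1/p}=\min\{\|g*\mu\|_q:\ \mu\text{ is a probability measure on }K\},
\]
both sides being infinite when $C_{g,p}(K)=0$.
\item[(b)] If $E_1\subset E_2\subset\cdots$, then
$C_{g,p}\big(\bigcup_jE_j\big)=\lim_{j\to\infty}C_{g,p}(E_j)$.
\item[(c)] For every set $E$,
$C_{g,p}(E)=\inf\{C_{g,p}(O):\ O\supset E,\ O\text{ open}\}$.
\end{enumerate}}

\section{Stieltjes functions of order two}

G.K. Kristiansen \cite{kristiansen} proved that every scale mixture of gamma
distributions of shape $2$ is infinitely divisible. We use the analytic form of
his theorem, for which see \cite{bkp}. It is needed only for the case
$\alpha\ge N-4$ of Theorem \ref{thigh}.

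\medskip

\noindent{\bf Theorem B.1.} {\it Let $\zeta\ne0$ be a positive measure on
$[0,\infty)$ such that
\[
\varphi(h)=\int\frac{d\zeta(w)}{(h+w)^2}
\]
is finite for $h>0$. Then $(-1)^l(\log\varphi)^{(l)}\ge0$ on $(0,\infty)$ for
every $l\ge1$.}

\end{document}
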